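# Uniqueness of positive and nodal radial solutions to polyharmonic Lane–Emden equations and systems in an annulus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lane–Emden equations and Hamiltonian Lane–Emden systems of order $2m$ are studied in an annulus, under Dirichlet or Navier boundary conditions. It is shown that, for each $k\ge0$, there is exactly one radial solution with $k$ nodes up to sign, and that it is nondegenerate among radial functions. In particular, the positive radial solution is unique. The order, the dimension and the radii are arbitrary, and all sublinear and superlinear exponents are allowed, including supercritical ones. This extends a theorem of Ni and Nussbaum on the second order equation to all orders and to systems.

## 1. Introduction

This paper concerns the polyharmonic Lane–Emden equation
$$(-\Delta)^m u=|x|^\sigma|u|^{p-1}u,\qquad x\in A(a,b):=\{x\in\mathbb R^N: a<|x|<b\},\tag{1.1}$$
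where $m\ge1$ and $N\ge2$ are integers, $p>0$, $\sigma\in\mathbb R$ and $0<a<b<\infty$. On $\partial A(a,b)$ we impose either the Dirichlet condition or the Navier condition:
$$u=\partial_ru=\dots=\partial_r^{m-1}u=0,\tag{D}$$
$$u=\Delta u=\dots=\Delta^{m-1}u=0.\tag{N}$$
A radial solution is regarded as a function $u\in C^{2m}[a,b]$ of $r=|x|$. It has *$k$ nodes* if it has exactly $k$ zeros in $(a,b)$.

For $m=1$, uniqueness was settled in the 1980s.

**Theorem A (Ni [18], Ni and Nussbaum [19]).** *Let $m=1$, $p>1$ and $\sigma=0$. For each $k\ge0$, problem (1.1), (D) has at most one radial solution with $k$ nodes and $u'(a)>0$.*

For higher orders, Dalmasso proved an existence theorem which contains the following.

**Theorem B (Dalmasso [5, 6]).** *Let $m\ge2$ and $p>1$. Then problem (1.1), (D) has a positive radial solution.*

In a ball, uniqueness of positive solutions was proved by Dalmasso for the biharmonic equation [7] and for the Lane–Emden system [9]. Cassani and Schiera [4] treated (D) with $m\le4$ and (N) with any $m$. Fourth order problems on an interval were studied by Dalmasso [8] and by Boulton and Lang [1], and related nonlinear spectral problems by Buslaev and Tikhomirov [3] and Buslaev [2]. More recently, Guo and Pu [11] proved uniqueness for the Lane–Emden system with positive mass in $\mathbb R^N$, and König [13] classified the singular solutions of the critical polyharmonic equation in $\mathbb R^N\setminus\{0\}$.

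The proofs in a ball rescale one solution so that it agrees with another at the center. This is not possible in an annulus. To our knowledge, uniqueness of the solution in Theorem B has remained open for every $m\ge2$.

Our first theorem settles this question, for every number of nodes. We call a radial solution *radially nondegenerate* if the linearized boundary value problem has no nontrivial radial solution in $W^{2m,1}(a,b)$.

**Theorem 1.1.** *Let $p>0$, $p\ne1$ and $\sigma\in\mathbb R$, and impose (D) or (N). For each integer $k\ge0$, equation (1.1) has exactly two radial solutions $\pm u_k$ with $k$ nodes. They are radially nondegenerate.*

We deduce it from a result on the system
$$(-\Delta)^mu=|x|^\sigma|v|^{q-1}v,\qquad(-\Delta)^mv=|x|^\tau|u|^{p-1}u,\qquad x\in A(a,b),\tag{1.2}$$
where $u$ and $v$ both satisfy (D) or both satisfy (N).

**Theorem 1.2.** *Let $p,q>0$, $pq\ne1$ and $\sigma,\tau\in\mathbb R$. For each integer $k\ge0$, system (1.2) has exactly two radial solutions $\pm(u_k,v_k)$ whose first component has $k$ nodes. They are radially nondegenerate. Moreover, $v_k$ has $k$ nodes, and $u_kv_k>0$ for $r>a$ close to $a$.*

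In the superlinear case this is a complete list of the radial solutions.

**Corollary 1.3.** *Let $pq>1$. Then (1.2) has exactly one radial solution with $u,v>0$, and every nontrivial radial solution is one of $\pm(u_k,v_k)$, $k\ge0$. The corresponding statements hold for (1.1) when $p>1$.*

**Remark 1.4.** (i) One exponent may be less than $1$ even when $pq>1$. The case $m=1$ of (1.2) is the usual Hénon–Lane–Emden system. If $pq<1$ and $k=0$, uniqueness also follows from the standard comparison argument for sublinear problems.

(ii) Only radial solutions are counted. Nonradial positive solutions can exist already for $m=1$.

The proof has three parts. First, a solution is nondegenerate if, in Emden–Fowler variables, it has just one critical point between consecutive zeros. Second, if the ratio $b/a$ is treated as an unknown, then every solution lies on a curve parametrized by a boundary derivative, and the number of critical points is constant on this curve. Third, when $pq>1$, a Pohozaev inequality drives the curve to the thin annulus limit, where this number can be computed. When $pq<1$, the critical points can be counted directly.

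Our counting of zeros follows the oscillation theory of Elias [10] and of Mallet-Paret and Smith [15]. Continuation in the exponent is a familiar device in uniqueness proofs; see Lin [14] and [11].

Section 2 reduces the results to Theorem 2.1, which concerns a cyclic first order system. Section 3 proves Theorem 2.1, apart from the count of critical points, which is carried out in Section 4. Two auxiliary lemmas are placed in the Appendix.

## 2. Proof of Theorems 1.1 and 1.2

Put $\varphi_p(s)=|s|^{p-1}s$, $n=4m$, $\ell=\log(b/a)$ and $r=ae^{\ell t}$. Let $D=r\,d/dr=\ell^{-1}d/dt$. On radial functions,
$$r^{2j}\Delta^j=\prod_{i=0}^{2j-1}(D-\rho_i),\qquad\text{where}\quad\rho_{2i}=2i,\quad\rho_{2i+1}=2i+2-N.$$
Since $pq\neq1$, we can define $\alpha,\beta$ by $\alpha+2m+\sigma=q\beta$ and $\beta+2m+\tau=p\alpha$. For $0\le i<2m$ we set
$$X_i=r^\alpha\prod_{j<i}(D-\rho_j)u,\qquad X_{2m+i}=(-1)^mr^\beta\prod_{j<i}(D-\rho_j)v,$$
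and $\mu_i=\alpha+\rho_i$, $\mu_{2m+i}=\beta+\rho_i$. The radial problem (1.2) is then equivalent to
$$\begin{cases}X_i'=\ell\big(\mu_iX_i+\varphi_{p_i}(X_{i+1})\big),&0\le t\le1,\quad0\le i<n,\\ X_i(0)=X_i(1)=0,&i\in I.\end{cases}\tag{2.1}$$
Here $X_n=X_0$, $p_{2m-1}=q$, $p_{n-1}=p$, and all other $p_i$ equal $1$. The set $I$ and an integer $d$ are given by

- $I=\{0,\dots,m-1\}\cup\{2m,\dots,3m-1\}$ and $d=m$ in the case (D);
- $I=\{0,2,\dots,n-2\}$ and $d=1$ in the case (N).

In both cases $|I|=n/2$, and $I$ is invariant under the shift by $2m$ modulo $n$. It contains $0,\dots,d-1$ but not $d$, and it contains exactly one of $i$ and $n-1-i$ for each $i$. Since $\rho_i+\rho_{2m-1-i}=2m-N$, there is $\kappa\in\mathbb R$ such that
$$\mu_i+\mu_{n-1-i}=\kappa\qquad\text{for all }i.\tag{2.2}$$

From now on we study (2.1) for arbitrary $\ell,p,q>0$ and $\mu\in\mathbb R^n$. We assume (2.2) or $pq\ne1$ only where stated. We write
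$$U=X_0,\qquad V=X_{2m},\qquad\xi=X_d(0).$$
Let $Z(f)$ be the number of distinct zeros of $f$ in the open interval under consideration, which is $(0,1)$ unless otherwise stated. A *$k$-solution* is a solution of (2.1) with $Z(U)=k$. Its linearized system is
$$Y_i'=\ell\big(\mu_iY_i+p_i|X_{i+1}|^{p_i-1}Y_{i+1}\big),\qquad0\le i<n,\quad Y_n=Y_0.\tag{2.3}$$
Solutions of (2.3) are always taken to be continuous on $[0,1]$ and locally absolutely continuous on $(0,1)$. We call $X$ *nondegenerate* if (2.3) has no nontrivial solution with $Y_i(0)=Y_i(1)=0$ for $i\in I$.

The next theorem is proved in Section 3.

**Theorem 2.1.** *Assume $pq\ne1$ and (2.2). For each $\ell>0$ and $k\ge0$, problem (2.1) has exactly one $k$-solution with $\xi>0$, and it is nondegenerate.*

We first need a form of Rolle's theorem. A *chain* on an open interval $\Omega$ is a family $Y=(Y_0,\dots,Y_n)$ of locally absolutely continuous functions such that
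$$Y_i'=\nu_iY_i+c_i(t)Y_{i+1}\quad\text{a.e.},\qquad0\le i<n,$$
where the $\nu_i$ are constants and $c_i>0$ a.e. It is *closed* if $Y_n=Y_0$. Solutions of (2.1) and (2.3) are closed chains.

Between two zeros of $Y_i$ there is a zero of $Y_{i+1}$. This has two consequences. If the zeros of a component of a closed chain accumulate at a point where $Y$ is continuous, then all components vanish there. Also, if $Z(Y_n)<\infty$, then every $Z(Y_i)$ is finite. In the latter case we define
$$L(Y)=\{i<n:Y_iY_{i+1}>0\text{ near the left end of }\Omega\},$$
$$R(Y)=\{i<n:Y_iY_{i+1}<0\text{ near the right end of }\Omega\}.$$

**Lemma 2.2.** *Let $Y$ be a chain with $Z(Y_n)<\infty$.*

(i) *If $e^{-\nu_it}Y_i\to0$ at the left end of $\Omega$, then $i\in L(Y)$. If this happens at the right end, then $i\in R(Y)$.*

(ii) *We have $Z(Y_n)\ge Z(Y_0)+|L(Y)|+|R(Y)|-n$. The inequality is strict if two consecutive components have a common zero in $\Omega$.*

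*Proof.* The derivative of $e^{-\nu_it}Y_i$ has the sign of $Y_{i+1}$ a.e. This gives (i). It also shows that $Y_iY_{i+1}$ is positive just to the right of a zero of $Y_i$, and negative just to the left.

Let $\varepsilon_i\in\{0,1,2\}$ be the number of the sets $L(Y)$, $R(Y)$ that contain $i$. The zeros of $Y_i$ divide $\Omega$ into $Z(Y_i)+1$ open intervals. On all but at most $2-\varepsilon_i$ of them, $Y_iY_{i+1}$ starts positive and ends negative, so $Y_{i+1}$ has a zero there. Hence
$$Z(Y_{i+1})\ge Z(Y_i)-1+\varepsilon_i.\tag{2.4}$$
Common zeros of $Y_i$ and $Y_{i+1}$ have not been counted. Summing over $i$ gives (ii). ∎

**Lemma 2.3.** *Let $Y\not\equiv0$ be a closed chain on $(0,1)$, continuous on $[0,1]$, with $Y_i(0)=Y_i(1)=0$ for $i\in I$. Suppose that $Y_0$ changes sign finitely many times. Then $Z(Y_0)=Z(Y_{2m})<\infty$, consecutive components have no common zero in $(0,1)$, and*
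$$L(Y)=R(Y)=I,\qquad Y_i(0)Y_i(1)\ne0\quad\text{for }i\notin I.$$

*Proof.* Let $\Omega$ be a connected component of $\{t\in(0,1):Y(t)\ne0\}$. The zeros of each $Y_i$ are isolated in $\Omega$, and $Y_0$ changes sign between any two zeros of $Y_{n-1}$ in $\Omega$. So $Y_{n-1}$, and hence every $Y_i$, has finitely many zeros in $\Omega$.

For $i\in I$, the function $Y_i$ vanishes at both ends of $\Omega$. Thus $I\subset L(Y)\cap R(Y)$ on $\Omega$. Since $|I|=n/2$, Lemma 2.2 (ii) shows that $L(Y)=R(Y)=I$, that consecutive components have no common zero, and that equality holds in (2.4) for every $i$.

By Lemma 2.2 (i), $Y_i$ vanishes at neither end of $\Omega$ when $i\notin I$. Hence $\Omega=(0,1)$. Summing the equalities (2.4) over $i<2m$ gives $Z(Y_{2m})=Z(Y_0)$. ∎

*Proof of Theorem 1.2.* By Lemma 2.3, every $k$-solution has $\xi\ne0$ and $Z(V)=k$. So Theorem 2.1 gives exactly two solutions, which differ by sign. The change of variables above turns the linearization of (1.2) into (2.3), so they are radially nondegenerate.

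Near $t=0$ we have $X_iX_{i+1}<0$ exactly for $i\notin I$, and $m$ such indices are less than $2m$. Hence $(-1)^mUV>0$ there, which means $uv>0$. ∎

*Proof of Theorem 1.1.* Take $q=p$ and $\tau=\sigma$. Let $(u_k,v_k)$ be the solution in Theorem 1.2 whose components are positive near $r=a$. Then $(v_k,u_k)$ has the same properties, so $u_k=v_k$, and $u_k$ solves (1.1). Conversely, a solution $u$ of (1.1) gives the solution $(u,u)$ of (1.2), and the same holds for the linearized problems. This proves uniqueness and nondegeneracy. ∎

*Proof of Corollary 1.3.* The first assertion is the case $k=0$. For the second, suppose that $X(t_0)=0$ for some $t_0\in[0,1]$. Integrating (2.1) from $t_0$, we get
$$\max|U|\le C\max|V|^q,\qquad\max|V|\le C\max|U|^p$$
on $[t_0-\delta,t_0+\delta]\cap[0,1]$, with $C$ independent of $\delta$. Since $pq>1$, both maxima vanish for small $\delta$. So the zero set of $X$ is open and closed in $[0,1]$. For a nontrivial solution it is therefore empty, and the zeros of $U$ cannot accumulate. Hence $Z(U)<\infty$. ∎

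## 3. Proof of Theorem 2.1

The following theorem is proved in Section 4. The lemmas of the present section do not depend on it.

**Theorem 3.1.** *Assume $pq\ne1$ and (2.2). Then every $k$-solution satisfies $Z(U')=k+1$.*

We work in the Banach space
$$E=\{f\in C^d[0,1]:f^{(j)}(0)=f^{(j)}(1)=0\text{ for }j<d\}.$$
Let $E_k$ be the open set of those $f\in E$ which satisfy $f^{(d)}(0)f^{(d)}(1)\ne0$ and have exactly $k$ zeros in $(0,1)$, all simple.

Let $X$ be a $k$-solution. Lemma 2.3 gives $U,V\in E_k$, and we have $U^{(d)}(0)=\ell^d\xi$. In particular, the coefficients of (2.3) are locally integrable in $(0,1)$. The function $W=X'$ solves (2.3), and
$$W_i=\ell\varphi_{p_i}(X_{i+1})\quad\text{at }t=0,1,\qquad i\in I.\tag{3.1}$$
Note that $W_{d-1}$ is nonzero at both ends. We say that a chain $Y$, continuous on $[0,1]$, is *of type $(e_0,e_1)$* if
$$Y_i(0)=e_0W_i(0),\qquad Y_i(1)=e_1W_i(1)\qquad\text{for all }i\in I.$$

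**Lemma 3.2.** *Let $Y$ be a chain of type $(e_0,e_1)$. Suppose that $Z(Y_n)<\infty$ and that $Y_0Y_n>0$ near both ends of $(0,1)$. Then $|L(Y)|\ge n/2$ and $|R(Y)|\ge n/2$.*

*Proof.* If $e_0=0$, then $I\subset L(Y)$. Let $e_0\ne0$, and let $\eta_i$ be the sign of $X_iY_i$ for small $t>0$. Then $\eta_n=\eta_0$. Recall that $L(X)=I$ and $n-1\notin I$.

If $i\in I$ and $i+1\notin I$, then (3.1) gives $\eta_i=\operatorname{sgn}e_0$. If $i,i+1\in I$, then $Y_i(0)=0$, so $i\in L(Y)$ and $\eta_i=\eta_{i+1}$. Therefore $\eta_i=\operatorname{sgn}e_0$ for all $i\in I$.

The sets $L(Y)$ and $I$ differ exactly at the indices $i$ with $\eta_i\ne\eta_{i+1}$. At an index in $I\setminus L(Y)$, the sequence $\eta$ switches from $\operatorname{sgn}e_0$ to $-\operatorname{sgn}e_0$. Since $\eta_n=\eta_0$, it switches equally often in the two directions. A switch in the opposite direction can occur only at an index $i\notin I$, which then lies in $L(Y)\setminus I$. Hence $|L(Y)|\ge|I|$.

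The same argument applies at $t=1$, with $R$ in place of $L$ and $-\operatorname{sgn}e_1$ in place of $\operatorname{sgn}e_0$. ∎

**Lemma 3.3.** *Let $Y\not\equiv0$ be a solution of (2.3) of type $(e_0,e_1)$. Then $Y_0$ has finitely many zeros in $(0,1)$, all simple. If $e_0=0$, then the numbers $X_i(0)Y_i(0)$, $i\notin I$, are nonzero and have a common sign. The same holds at $t=1$ if $e_1=0$.*

*Proof.* By uniqueness for linear systems, $Y(t)\ne0$ for $0<t<1$. Suppose that $Y(0)=0$, and put $M(t)=\max_{[0,t]}|Y|$. Integrating $d$ equations successively gives
$$|Y_0(t)|+|Y_{2m}(t)|\le Ct^dM(t).$$
Since $|U|$ and $|V|$ are comparable to $t^d$ near $0$, all right-hand sides in (2.3) are bounded by $CM(t)$ there. Hence $M(t)\le CtM(t)$ for small $t$, which is a contradiction. Likewise $Y(1)\ne0$.

It follows that $Z(Y_0)<\infty$. By Lemmas 3.2 and 2.2, we have $|L(Y)|=|R(Y)|=n/2$, and $Y_0,Y_1$ have no common zero in $(0,1)$. So the zeros of $Y_0$ are simple.

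If $e_0=0$, then $L(Y)=I=L(X)$. Thus all products $X_iY_i$ have the same sign near $0$, and $Y_i(0)\ne0$ for $i\notin I$ by Lemma 2.2 (i). The other end is treated in the same way. ∎

Lemma 3.3 applies to $W$, so $U'$ has finitely many zeros in $(0,1)$, all simple. Since $U^{(d)}\ne0$ at both ends, we obtain
$$Z(f')=Z(U')\quad\text{for all }f\in E\cap C^{2m}[0,1]\text{ close to }U\text{ in }C^{2m}[0,1].\tag{3.2}$$

**Lemma 3.4.** *If $Y\not\equiv0$ is a solution of (2.3) of type $(0,0)$, then $Y_0\in E_j$ with $j=Z(U')-1$.*

*Proof.* By Lemma 3.3, $Y_0\in E_j$ for some $j$. The solutions $Y$ and $W$ are linearly independent, and Lemma 3.3 applies to each of their nontrivial combinations. Hence
$$Y_0'U'-Y_0U''\ne0\quad\text{on }(0,1).$$
So $Y_0/U'$ has a pole at each zero of $U'$, and is strictly monotone, always in the same direction, on the complementary intervals. It tends to $0$ at $t=0$ and at $t=1$. It therefore has no zero before the first pole or after the last, and exactly one between consecutive poles. ∎

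The next lemma is a version of the classical fact that eigenfunctions for different eigenvalues have different numbers of zeros; compare [10].

**Lemma 3.5.** *Let $Y$ and $\tilde Y$ be closed chains as in Lemma 2.3, with the same constants $\nu_i$. Suppose that their coefficients satisfy $\tilde c_i=\theta_ic_i$ with constants $\theta_i>0$. If $Y_0,\tilde Y_0\in E_k$, then $\theta:=\theta_0\cdots\theta_{n-1}=1$.*

*Proof.* Otherwise we may assume $\theta>1$, after interchanging the chains if necessary. Put $\hat Y_i=\theta_0\cdots\theta_{i-1}\tilde Y_i$ and $z(s)=Z(Y_0+s\tilde Y_0)$. Then $Y+s\hat Y$ is a chain with first component $Y_0+s\tilde Y_0$ and last component $Y_0+\theta s\tilde Y_0$. By Lemma 2.2, $z(s)\le z(\theta s)$ whenever the latter is finite.

Since $E_k$ is open, $z(s)=k$ both for small and for large $|s|$. Hence $z(s)=k$ for every $s\ne0$.

By Lemma 2.3, we can choose $s\ne0$ with $Y_d(0)+s\hat Y_d(0)=0$. Then $L(Y+s\hat Y)\supset I\cup\{d\}$, and Lemma 2.2 gives $z(s)<z(\theta s)$. This is a contradiction. ∎

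We turn to compactness. Let $\|\cdot\|$ be the maximum norm. For a $k$-solution put
$$\bar U=\frac U{\|U\|},\qquad\bar V=\frac V{\|V\|},\qquad\lambda_1=\frac{\ell^{2m}\|V\|^q}{\|U\|},\qquad\lambda_2=\frac{\ell^{2m}\|U\|^p}{\|V\|}.$$
Then
$$\prod_{i=0}^{2m-1}\Big(\frac d{dt}-\ell\mu_i\Big)\bar U=\lambda_1\varphi_q(\bar V),\qquad\prod_{i=2m}^{n-1}\Big(\frac d{dt}-\ell\mu_i\Big)\bar V=\lambda_2\varphi_p(\bar U).\tag{3.3}$$
We use the standard interpolation estimate
$$\|f\|_{C^{2m}}\le C(\|f\|+\|\mathcal Lf\|).\tag{3.4}$$
It holds on intervals of length at least $1$, uniformly for monic operators $\mathcal L$ of order $2m$ with bounded coefficients.

**Lemma 3.6.** *Fix $k$, and let $(p,q)$ range over a compact subset of $(0,\infty)^2$. There is $C>0$, independent of $\ell$ and $\mu$, such that every $k$-solution satisfies*
$$\max\{\lambda_1,\lambda_2\}\le C(1+\ell|\mu|)^{2m}.$$

*Proof.* Suppose that this fails along a sequence. We may assume that $(p,q)$ converges and, by symmetry, that $\lambda_1\ge\lambda_2$. Put $\Lambda=\lambda_1^{1/(2m)}$, so that $\Lambda\to\infty$ and $\ell\mu/\Lambda\to0$.

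Choose $t_*$ with $|\bar V(t_*)|=1$ and use the variable $\Lambda(t-t_*)$. By (3.3) and (3.4), a subsequence of the rescaled pairs converges locally in $C^{2m}$ to a solution of
$$f^{(2m)}=\varphi_q(g),\qquad g^{(2m)}=\lambda\varphi_p(f),\qquad0\le\lambda\le1,$$
on $\mathbb R$ or on a closed half-line. Here $g\not\equiv0$, and $f$ changes sign at most $k$ times. The vector
$$Y=(f,f',\dots,f^{(2m-1)},g,g',\dots,g^{(2m-1)})$$
is bounded. In the case of a half-line, $Y_i=0$ at the endpoint for $i\in I$.

If $\lambda=0$, then $g$ is a nonzero constant and $f$ is unbounded, which is impossible. So $\lambda>0$, and $Y$ is a closed chain with all $\nu_i=0$.

Let $\Omega$ be a connected component of the set of interior points where $Y\ne0$. As in Lemma 2.3, each $Y_i$ has finitely many zeros in $\Omega$. Near an infinite end of $\Omega$, each $Y_i$ is therefore monotone. Its limit is $0$, since otherwise the preceding component would be unbounded.

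Thus $Y\to0$ at one end of $\Omega$ at least, while $Y_i\to0$ at both ends for $i\in I$. Hence $|L(Y)|+|R(Y)|\ge3n/2$, contrary to Lemma 2.2. ∎

**Lemma 3.7.** *Consider a sequence of $k$-solutions along which $(p,q)$ converges in $(0,\infty)^2$ and $\ell\mu$ converges in $\mathbb R^n$. Along a subsequence, $\lambda_1,\lambda_2$ have finite positive limits, and $\bar U,\bar V$ converge in $C^{2m}[0,1]$ to elements of $E_k$.*

*If, in addition, $\ell$ has a finite positive limit and the limit of $pq$ is not $1$, then this subsequence converges to a $k$-solution.*

*Proof.* By Lemma 3.6, (3.3) and (3.4), we may assume that $\lambda_1,\lambda_2$ converge and that $(\bar U,\bar V)\to(f,g)$ in $C^{2m}$. Since $\|f\|=\|g\|=1$, Lemma A.1 shows that both limits of the $\lambda_j$ are positive.

Applying the first order factors of the limiting equations (3.3) successively to $f$ and $g$, we obtain a closed chain which satisfies the boundary conditions. Also $f$ changes sign at most $k$ times. Lemma 2.3 gives $f,g\in E_j$ for some $j$, and $j=k$ because $E_j$ is open.

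Finally, when $pq\ne1$, the norms $\|U\|$ and $\|V\|$ are positive continuous functions of $(\lambda_1,\lambda_2,\ell,p,q)$. This gives the last assertion. ∎

Next we set up the implicit function theorem. Given $U,V\in E_k$, let $\mathcal X$ be the solution of the linear problem obtained from (2.1) by replacing $\varphi_q(X_{2m})$ and $\varphi_p(X_0)$ with $\varphi_q(V)$ and $\varphi_p(U)$. Put
$$F(U,V,\ell;\mu,p,q)=(U-\mathcal X_0,\;V-\mathcal X_{2m})\in E^2.$$
The zeros of $F$ correspond exactly to the $k$-solutions.

By Lemmas A.1 and A.2, the maps $F$ and $\mathcal X\in W^{1,1}(0,1)^n$ are differentiable in $(U,V,\ell)$. These maps and their derivatives are continuous in all variables. Moreover, $D_{(U,V)}F$ is a compact perturbation of the identity. It is therefore invertible at every nondegenerate $k$-solution.

By (2.1), a family of $k$-solutions that is continuous in $E^2$ is also continuous in $C^{2m}[0,1]^2$. So (3.2) shows that $Z(U')$ is locally constant along such a family.

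If $\ell$ is treated as an unknown, no nondegeneracy assumption is needed.

**Lemma 3.8.** *Near any $k$-solution, the zero set of $F$ is the graph of a continuous map*
$$(\xi,\mu,p,q)\mapsto(U,V,\ell),$$
*which is of class $C^1$ in $\xi$. For $\xi>0$ and $i\notin I$, the quantity $|X_i(0)|$ is increasing in $\xi$.*

*Proof.* Let $(\dot U,\dot V,\dot\ell)$ lie in the kernel of $D_{(U,V,\ell)}F$, and let $\dot X$ be the corresponding derivative of $\mathcal X$. Then $\dot X$ satisfies the boundary conditions of (2.1), and it solves (2.3) with the additional term $(\dot\ell/\ell)W$ on the right. Hence
$$Y=\dot X-(\dot\ell/\ell)\,tW$$
is a solution of (2.3) of type $(0,-\dot\ell/\ell)$, and $Y(0)=\dot X(0)$.

If $\dot X_d(0)=0$, then $Y\equiv0$ by Lemma 3.3. Since $W_{d-1}(1)\ne0$, this gives $\dot\ell=0$, and then $\dot X=0$. So the derivative of $(F,\mathcal X_d(0))$ with respect to $(U,V,\ell)$ is injective. It is a compact perturbation of the identity on $E^2\times\mathbb R$, and hence it is invertible. The implicit function theorem gives the first assertion.

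For the derivative with respect to $\xi$ we have $Y_d(0)=1$. If $\xi>0$, Lemma 3.3 then yields $X_i(0)\dot X_i(0)>0$ for all $i\notin I$. ∎

We now treat the case $\mu=0$, which is the thin annulus limit. We use the following classical consequence of the Gantmacher–Krein theory; see [12, Chapter 10] or [10]. *For each $k\ge0$, the problem*
$$(-1)^my^{(2m)}=\lambda y,\qquad y^{(j)}(0)=y^{(j)}(1)=0\quad(0\le j<m),$$
*has a positive eigenvalue with an eigenfunction having exactly $k$ zeros in $(0,1)$.* For the Navier condition the corresponding eigenfunction is $\sin((k+1)\pi t)$.

**Lemma 3.9.** *Let $\mu=0$ and $pq\ne1$. For each $\ell>0$ there is exactly one $k$-solution with $\xi>0$, and it satisfies $Z(U')=k+1$.*

*Proof.* For arbitrary $p,q>0$, let $\mathcal S(p,q)$ be the set of pairs $(X,\ell)$ such that $X$ is a $k$-solution with $\mu=0$ and $\xi=1$.

First let $p=q=1$. Take the eigenfunction $y$ above, with eigenvalue $\lambda=\ell^{2m}$. Then $X_i=\ell^{-i}y^{(i)}$ gives an element of $\mathcal S(1,1)$ after normalization. By Lemma 3.5, any two elements have the same $\ell$. Their difference then solves (2.3), is of type $(0,0)$ and has $Y_d(0)=0$, so it vanishes by Lemma 3.3. Thus $\mathcal S(1,1)$ is a single point. Lemma 3.4 with $Y=X$ shows that $Z(U')=k+1$ there.

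Next take a sequence of elements of $\mathcal S(p,q)$ along which $(p,q)$ converges in $(0,\infty)^2$. We have $U^{(d)}(0)=\ell^d$. So Lemma 3.7 gives, along a subsequence,
$$\|U\|\asymp\ell^d,\qquad\|V\|\asymp\ell^{2m}\|U\|^p,\qquad\|U\|\asymp\ell^{2m}\|V\|^q,$$
where $\asymp$ means that the ratio stays between two positive constants. Hence $\ell^{2m+2mq+dpq-d}\asymp1$, and the exponent exceeds $1$. So $\ell$, $\|U\|$ and $\|V\|$ stay between positive constants, and a further subsequence converges to an element of the limiting set $\mathcal S(p,q)$.

Together with Lemma 3.8, this shows that the cardinality of $\mathcal S(p,q)$ is finite and locally constant. Therefore $\mathcal S(p,q)$ is a single point for all $p,q>0$. It depends continuously on $(p,q)$, and so it satisfies $Z(U')=k+1$.

Finally let $pq\ne1$. Define $\gamma_i$ by $\gamma_i+1=p_i\gamma_{i+1}$ and $\gamma_n=\gamma_0$. For $s>0$, the map
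$$(X_i,\ell)\mapsto(s^{\gamma_i}X_i,\ell/s)$$
preserves (2.1) with $\mu=0$. We have
$$\gamma_d=d+\frac{2m(q+1)}{pq-1},$$
which is positive if $pq>1$ and negative if $pq<1$. So each scaling orbit with $\xi>0$ contains exactly one pair with $\xi=1$, and exactly one pair with a prescribed $\ell$. The lemma follows. ∎

*Proof of Theorem 2.1.* Let $X$ be a $k$-solution, and suppose that (2.3) has a nontrivial solution $Y$ of type $(0,0)$. Theorem 3.1 and Lemma 3.4 give $Y_0\in E_k$. Now $X$ is a chain with coefficients $c_i=\ell|X_{i+1}|^{p_i-1}$, and $Y$ is a chain with coefficients $p_ic_i$. Lemma 3.5 yields $pq=1$, which is a contradiction. So every $k$-solution is nondegenerate.

Fix $\ell$ and replace $\mu$ by $s\mu$, where $0\le s\le1$. Condition (2.2) is preserved, so all $k$-solutions of these problems are nondegenerate. By Lemma 3.7, the pairs $(s,X)$ with $\xi>0$ form a compact set; recall that $\xi$ never vanishes for a $k$-solution. By the implicit function theorem, the number of such solutions does not depend on $s$. It equals $1$ at $s=0$ by Lemma 3.9. ∎

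## 4. Proof of Theorem 3.1

The following is a one-dimensional form of the Pohozaev identities of Pucci and Serrin [17] and Mitidieri [16].

**Lemma 4.1.** *Assume (2.2), and let $X$ be a $k$-solution. Put*
$$R_0=|U|^{p+1},\qquad R_{2m}=|V|^{q+1},\qquad R_i=(-1)^iX_iX_{n-i}\quad(0<i<2m),$$
$$Q_i=(-1)^iX_iX_{n-1-i}\quad(0\le i<2m),$$
$$H=\frac{R_0}{p+1}+\sum_{i=1}^{2m-1}R_i+\frac{R_{2m}}{q+1},\qquad J=H-\sum_{i=0}^{2m-1}\Big(\mu_i-\frac\kappa{p+1}\Big)Q_i.$$
*Then*
$$J'=\kappa\ell\Big(J+\frac{pq-1}{(p+1)(q+1)}|V|^{q+1}\Big)\tag{4.1}$$
*and $J(0)\ge|X_d(0)X_{n-d}(0)|>0$.*

*Proof.* From (2.1) and (2.2) we get
$$\ell^{-1}Q_i'-\kappa Q_i=R_i-R_{i+1}.$$
In $H'$ the terms that do not contain $\mu$ cancel in pairs, so
$$\ell^{-1}H'=\mu_0R_0+\sum_{i=1}^{2m-1}(\mu_i+\mu_{n-i})R_i+\mu_{2m}R_{2m}.$$
Since $\mu_{n-i}=\kappa-\mu_{i-1}$, it follows that
$$\ell^{-1}H'-\kappa H=\Big(\mu_0-\frac\kappa{p+1}\Big)R_0+\sum_{i=1}^{2m-1}(\mu_i-\mu_{i-1})R_i+\Big(\kappa-\mu_{2m-1}-\frac\kappa{q+1}\Big)R_{2m}.$$
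Subtracting the terms that come from the $Q_i$ leaves
$$\ell^{-1}J'-\kappa J=\kappa\Big(1-\frac1{p+1}-\frac1{q+1}\Big)R_{2m},$$
which is (4.1).

One of $i$ and $n-1-i$ lies in $I$, so $Q_i(0)=0$. For $0<i<2m$, exactly $2m-i$ of the indices $j$ with $i\le j\le n-1-i$ lie outside $I$. Since $L(X)=I$, the product $X_iX_{n-i}$ has the sign $(-1)^i$ for small $t>0$. Hence $R_i(0)\ge0$ for all $i$, and
$$J(0)\ge R_d(0)=|X_d(0)X_{n-d}(0)|.$$
This is positive because $d$ and $n-d$ are not in $I$. ∎

*Proof of Theorem 3.1.* We distinguish four cases.

**Case (A): $pq>1$ and $\kappa>0$.** Keep $\mu,p,q$ fixed. We first bound the $k$-solutions with $\ell\ge1$. For them, Lemma 3.6 gives
$$\|V\|^q\le C\|U\|,\qquad\|U\|^p\le C\|V\|.$$
As $pq>1$, both norms are bounded independently of $\ell$. Applying (3.4) in the variable $\ell t\in[0,\ell]$, we see that every $X_i$ is bounded independently of $\ell$. Lemma 4.1 now gives
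$$e^{\kappa\ell}|X_d(0)X_{n-d}(0)|\le J(1)\le C\qquad\text{whenever }\ell\ge1.\tag{4.2}$$

Now take any $k$-solution. After a change of sign, it has $\xi=\xi_0>0$. By Lemma 3.8, it is the initial point of a maximal continuous curve of $k$-solutions $(X,\ell)$ parametrized by $\xi\in[\xi_0,\xi_*)$, where $\xi_*\le\infty$. Along this curve $Z(U')$ is constant and $|X_d(0)X_{n-d}(0)|$ is increasing. By (4.2), $\ell$ is bounded on the curve.

Choose a sequence $\xi\to\xi_*$ along which $\ell\to\ell_*\ge0$. If $\ell_*>0$, then a subsequence converges to a $k$-solution by Lemma 3.7. In that case $\xi_*<\infty$, and Lemma 3.8, applied at the limit, extends the curve beyond $\xi_*$. This contradicts maximality.

Therefore $\ell_*=0$, and $\ell\mu\to0$. By Lemma 3.7, a subsequence of $(\bar U,\bar V)$ converges in $C^{2m}$ to a pair $(f,g)\in E_k^2$. It satisfies the boundary conditions for $\mu=0$ and
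$$f^{(2m)}=\lambda_1\varphi_q(g),\qquad g^{(2m)}=\lambda_2\varphi_p(f)$$
with $\lambda_1,\lambda_2>0$. Since $pq\ne1$, suitable positive multiples of $f$ and $g$ give a $k$-solution with $\mu=0$ and $\ell=1$. Lemma 3.9 yields $Z(f')=k+1$. By (3.2), $Z(U')=k+1$ far along the sequence, and hence on the whole curve.

**Case (B): $pq>1$ and $\kappa<0$.** The functions $(-1)^iX_i(1-t)$ form a $k$-solution with $-\mu$ in place of $\mu$. So Case (A) applies.

**Case (C): $pq>1$ and $\kappa=0$.** By Lemma 3.8, $X$ is a limit of $k$-solutions with parameters $\mu+\varepsilon(1,\dots,1)$ as $\varepsilon\downarrow0$. These parameters satisfy (2.2) with $\kappa=2\varepsilon$. The conclusion follows from Case (A) and (3.2).

**Case (D): $pq<1$.** Put $\delta_0=1$ and $\delta_{i+1}=\delta_i/p_i$, so that $\delta_n=1/(pq)>1$. For $s>0$, the functions
$$Y_i=W_i-s\delta_iX_i,\qquad0\le i\le n,$$
form a chain of type $(1,1)$ with the same coefficients as (2.3). Its first and last components are
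$$Y_0=U'-sU,\qquad Y_n=U'-\frac s{pq}U.$$
Both have the sign of $U'$ near the ends of $(0,1)$. Put $z(s)=Z(U'-sU)$. Lemmas 3.2 and 2.2 give
$$z(s)\le z\big(s/(pq)\big)\tag{4.3}$$
whenever the right-hand side is finite.

Since $U\in E_k\cap C^2[0,1]$, the function $U'/U$ is strictly decreasing on small one-sided neighborhoods of each zero of $U$ in $[0,1]$. It tends to $+\infty$ from the right of such a zero and to $-\infty$ from the left, and it is bounded outside these neighborhoods. Hence $z(s)=k+1$ for large $s$. Iterating (4.3), we get $z(s)\le k+1$ for all $s>0$.

The zeros of $U'$ in $(0,1)$ are simple, so they persist as zeros of $U'-sU$ for small $s$. Thus $Z(U')\le k+1$. Rolle's theorem gives the reverse inequality. ∎

## Appendix

**Lemma A.1.** *Let $\nu\in\mathbb R^{2m}$ and $h\in L^1(0,1)$. The problem*
$$f_i'=\nu_if_i+f_{i+1}\quad(0\le i<2m),\qquad f_{2m}=h,\qquad f_i(0)=f_i(1)=0\quad(i\in I,\ i<2m)$$
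*has a unique solution. The operators $h\mapsto(f_0,\dots,f_{2m-1})\in W^{1,1}(0,1)^{2m}$ and $h\mapsto f_0\in E$ are bounded and depend smoothly on $\nu$.*

*Proof.* Let $h=0$. By Rolle's theorem, $Z(f_{i+1})\ge Z(f_i)+1$ for $i\in I$, and $Z(f_{i+1})\ge Z(f_i)-1$ otherwise. For both choices of $I$, it follows that every $f_i$ has a zero in $[0,1]$. Hence $f_{2m-1}\equiv0$, and successively all $f_i\equiv0$.

The assertions now follow from the variation of constants formula. For the last one we use the embedding $W^{2m,1}(0,1)\subset C^d[0,1]$. ∎

**Lemma A.2.** *The map $(f,p)\mapsto\varphi_p(f)$ from $E_k\times(0,\infty)$ to $L^1(0,1)$ is continuous, and it is Fréchet differentiable in $f$. Its derivative $h\mapsto p|f|^{p-1}h$ is a compact operator from $E$ to $L^1(0,1)$, which depends continuously on $(f,p)$ in the operator norm.*

*Proof.* Continuity of the map is clear. Put $\omega(t)=t^d(1-t)^d$, so that $|h|\le C\|h\|_E\,\omega$ for $h\in E$. The zeros $t_1(f)<\dots<t_k(f)$ depend continuously on $f\in E_k$. Locally uniformly in $f$, we have
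$$|f(t)|\asymp\omega(t)\prod_{j=1}^k|t-t_j(f)|.$$
So the functions $\omega|f|^{p-1}$ are uniformly integrable when $(f,p)$ stays near a given point. By Vitali's theorem, they depend continuously on $(f,p)$ in $L^1$. This proves the continuity in the operator norm.

Differentiability follows from the identity
$$\varphi_p(f+h)-\varphi_p(f)=\int_0^1p|f+sh|^{p-1}h\,ds.$$

Finally, a bounded sequence in $E$ has a uniformly convergent subsequence. Its image is dominated by $C\omega|f|^{p-1}\in L^1$, and so it converges in $L^1$. ∎

## References

1. L. Boulton and J. Lang, The eigenvalues and eigenfunctions of the non-linear equation associated to second order Sobolev embeddings, arXiv:2204.04703.
2. A. P. Buslaev, Some properties of the spectrum of nonlinear equations of Sturm–Liouville type, *Russian Acad. Sci. Sb. Math.* 80 (1995), 1–14.
3. A. P. Buslaev and V. M. Tikhomirov, Spectra of nonlinear differential equations and widths of Sobolev classes, *Math. USSR-Sb.* 71 (1992), 427–446.
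4. D. Cassani and D. Schiera, Uniqueness results for higher order elliptic equations and systems, arXiv:1906.01294.
5. R. Dalmasso, Positive radial solutions for semilinear biharmonic equations in annular domains, *Rev. Mat. Univ. Complut. Madrid* 6 (1993), no. 2.
6. R. Dalmasso, Positive radial solutions of semilinear elliptic equations of order $2m$ in annular domains, *Hokkaido Math. J.* 23 (1994), 93–101.
7. R. Dalmasso, Uniqueness theorems for some fourth-order elliptic equations, *Proc. Amer. Math. Soc.* 123 (1995), 1177–1183.
8. R. Dalmasso, Uniqueness of positive solutions of nonlinear second order systems, *Rev. Mat. Iberoamericana* 11 (1995), 247–267.
9. R. Dalmasso, Existence and uniqueness of positive radial solutions for the Lane–Emden system, *Nonlinear Anal.* 57 (2004), 341–348.
10. U. Elias, Eigenvalue problems for the equation $Ly+\lambda p(x)y=0$, *J. Differential Equations* 29 (1978), 28–57.
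11. Q. Guo and Y. Pu, Nondegeneracy and uniqueness of positive finite-energy solutions of the Lane–Emden system with positive mass, arXiv:2612.27695.
12. S. Karlin, *Total Positivity*, Vol. I, Stanford University Press, 1968.
13. T. König, Classification and non-degeneracy of Delaunay-type solutions to the polyharmonic Yamabe equation, arXiv:2612.02331.
14. C.-S. Lin, Uniqueness of least energy solutions to a semilinear elliptic equation in $\mathbb R^2$, *Manuscripta Math.* 84 (1994), 13–19.
15. J. Mallet-Paret and H. L. Smith, The Poincaré–Bendixson theorem for monotone cyclic feedback systems, *J. Dynam. Differential Equations* 2 (1990), 367–421.
16. E. Mitidieri, A Rellich type identity and applications, *Comm. Partial Differential Equations* 18 (1993), 125–151.
17. P. Pucci and J. Serrin, A general variational identity, *Indiana Univ. Math. J.* 35 (1986), 681–703.
18. W.-M. Ni, Uniqueness of solutions of nonlinear Dirichlet problems, *J. Differential Equations* 50 (1983), 289–304.
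19. W.-M. Ni and R. D. Nussbaum, Uniqueness and nonuniqueness for positive radial solutions of $\Delta u+f(u,r)=0$, *Comm. Pure Appl. Math.* 38 (1985), 67–108.
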